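\documentclass[]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{crl}{Corollary}[section]
\newtheorem{prop}[crl]{Proposition}
\newtheorem{thm}[crl]{Theorem}
\newtheorem{lem}[crl]{Lemma}
\newtheorem{rmk}[crl]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[crl]{Definition}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bt}{\mathbf t}
\newcommand{\bl}{\mathbf l}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Eigenvalues of Reduced Density Matrices]{Eigenvalue Asymptotics for Many-Particle Reduced Density Matrices --- A Schur Multiplier Approach}
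\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_n$ be the eigenvalues of the $K$-particle reduced density matrix of a bound state of an atom or molecule with $N$ electrons, and let $L=\min\{K,N-K\}$. We prove that $n^{8/3}(\log n)^{-8(L-1)/3}\lambda_n$ converges, and we compute the limit. This extends a theorem of Sobolev for $L=1$ to all reduced density matrices. For $L\ge2$ it replaces Hearnshaw's upper bound $n^{-1-7/(3L)}$ by an asymptotic formula in which the power of $n$ is independent of the number of particles. The proof treats the coefficients of the Schr\"odinger equation as Schur multipliers of the ideals $\cL_p$, $p<1$, and estimates them with wavelets.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of L\"owdin \cite{Low}, the eigenvalues of reduced density matrices have been used to measure how well a many-electron wavefunction can be approximated by functions in which the variables separate. For atoms and molecules this approximation is slow, because of the cusps which form where two electrons meet \cite{Kato}. Friesecke \cite{Fri} proved that the one-particle density matrix has infinite rank. Cioslowski, Pr\c{a}tnicki and Strasburger \cite{CP,CS} predicted that its eigenvalues decay like $n^{-8/3}$, and Sobolev \cite{Sob1,Sob2} proved this with the help of Birman and Solomyak's estimates for integral operators. Much less is known about the density matrices of two or more particles, although it is the two-particle matrix which determines the energy. The best result of which we are aware is an upper bound due to Hearnshaw \cite{Hea}, whose exponent tends to the trivial value $1$ as the number of particles grows.

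At what rate, then, do the eigenvalues of the $K$-particle density matrix decay? We show that the power $8/3$ persists for every $K$, that the number of particles enters the rate only through a logarithm, and that the leading constant is an explicit integral of the wavefunction.

Our method comes from the work of McDonald, Scheckter and Sukochev \cite{MSS} on double operator integrals. To estimate a function $g(x,y)$ as a Schur multiplier of $\cL_p$, $p\le1$, they expand it in compactly supported wavelets in $x$, with bounded functions of $y$ as coefficients. They then test each scale on rank one operators, using the near disjointness of the supports. The last two devices go back to Birman and Solomyak \cite{BS77} and to Aleksandrov and Peller \cite{AP}. What matters for us is that the cost of this argument depends on the dimension of $x$ alone. Each singular term in the Schr\"odinger equation can be expanded in the position of a single particle, and so it costs three dimensions however many particles are present.

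The proof has three steps. We first run an elliptic bootstrap in which the quantity that improves is the Schatten exponent of the wavefunction with its cusps divided out. We then restore the cusps by a tensor product wavelet expansion, which gives the sharp upper bound. Finally, that bound allows us to replace the wavefunction by a model whose singular values can be counted.

\subsection{Overview of the results}
Let $N\ge2$, and consider on $L_2(\R^{3N})$ the operator
\[
H=-\Delta+V,\qquad
V(X)=\sum_{1\le i<j\le N}\frac1{|X_i-X_j|}-\sum_{i=1}^N\sum_{m=1}^{N_0}\frac{Z_m}{|X_i-O_m|},
\]
with nuclei of charges $Z_m>0$ at points $O_m\in\R^3$. Fix $1\le K\le N-1$, put $M=N-K$, and write $X=(\bx,\by)$, where $\bx=(x_1,\dots,x_K)$ and $\by=(y_1,\dots,y_M)$.

Throughout, $\psi$ is a function on $\R^{3N}$ with values in the complex $a\times b$ matrices, whose entries lie in the Sobolev space $W^2_2(\R^{3N})$, and for which
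\begin{equation}\label{eq:psi}
H\psi=E\psi,\qquad |\psi(X)|\le Ce^{-\varkappa|X|},
\end{equation}
with some $E\in\R$ and $C,\varkappa>0$. Such a function is continuous \cite{Kato}. The decay is automatic if $\psi$ belongs to a discrete eigenvalue of $H$, or of the restriction of $H$ to a symmetry class \cite{CT,Sim}. We impose no symmetry. The scalar case is $a=b=1$. For electrons one takes $a=2^K$ and $b=2^M$, with rows and columns labelled by the spins of the two groups.

For a square-integrable kernel $f$ we write $\Op(f)v(\bx)=\int f(\bx,\by)v(\by)\,d\by$. The \emph{$K$-particle reduced density matrix} is
\[
\Gamma=\Op(\psi)\Op(\psi)^*,
\]
and $\lambda_1\ge\lambda_2\ge\dots$ are its eigenvalues, repeated according to multiplicity. Exchanging the two groups of particles does not change the nonzero eigenvalues. We therefore assume from now on that
\[
K\le M.
\]
Up to normalisation, the earlier results for scalar $\psi$ are as follows.

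\begin{thm}[Sobolev \cite{Sob1,Sob2}]
If $K=1$, then $n^{8/3}\lambda_n$ converges to a finite limit, which is given by an integral over the configurations in which two particles coincide.
\end{thm}

\begin{thm}[Hearnshaw \cite{Hea}]
If $K\ge2$, then $\lambda_n=O\big(n^{-1-7/(3K)}\big)$.
\end{thm}

\begin{rmk}
The exponent $1+7/(3K)$ is the one which the estimates of \cite{BS77} give for a kernel with $7/2$ derivatives in $L_2$ with respect to $3K$ variables. A bound which uses only a fixed amount of isotropic smoothness must deteriorate in this way as $K$ grows.
\end{rmk}

The leading constant involves the values of $\psi$ at the configurations in which every $x_i$ coincides with some $y_j$. Let $\bz\in\R^{3K}$ and $\bt\in\R^{3(M-K)}$. For a permutation $\tau$ of $\{1,\dots,K\}$, let $\bz_\tau\in\R^{3K}$ have $z_i$ in position $\tau(i)$. For an injection $\sigma:\{1,\dots,K\}\to\{1,\dots,M\}$, let $[\bz,\bt]_\sigma\in\R^{3M}$ have $z_i$ in position $\sigma(i)$, and $t_1,\dots,t_{M-K}$, in this order, in the remaining positions. Define a positive semidefinite matrix $\varrho_\psi(\bz)$ of size $aK!$ by its blocks
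\begin{equation}\label{eq:rho}
\varrho_\psi(\bz)_{\tau,\tau'}=\sum_\sigma\int_{\R^{3(M-K)}}
\psi\big(\bz_\tau,[\bz,\bt]_\sigma\big)\,\psi\big(\bz_{\tau'},[\bz,\bt]_\sigma\big)^*\,d\bt .
\end{equation}
If $M=K$ there is no integration. Our main theorem is proved in Section~\ref{sec:asymptotics}.

\begin{thm}\label{thm:main}
Let $\psi$ satisfy \eqref{eq:psi}, and let $1\le K\le N/2$. Then
\[
\lim_{n\to\infty}\frac{n^{8/3}}{(\log n)^{8(K-1)/3}}\,\lambda_n=\mathcal A^{8/3},
\]
where
\[
\mathcal A=\frac{\kappa^K}{K!\,(K-1)!}\int_{\R^{3K}}\Tr\big(\varrho_\psi(\bz)^{3/8}\big)\,d\bz<\infty,
\qquad \kappa=\frac23\,(2\pi)^{-5/4}.
\]
\end{thm}

\begin{rmk}
\begin{enumerate}
\item If $\psi$ is scalar and symmetric, then $\varrho_\psi$ has rank at most one, and
\[
\Tr\big(\varrho_\psi(\bz)^{3/8}\big)=\Big(\frac{K!\,M!}{(M-K)!}\int|\psi(\bz,\bz,\bt)|^2\,d\bt\Big)^{3/8}.
\]
\item By continuity, $\mathcal A>0$ unless $\psi$ vanishes at all the configurations in \eqref{eq:rho}. Examples with $\mathcal A>0$, including electronic ground states, are given in Remark~\ref{rmk:positive}. Thus neither the power of $n$ nor that of $\log n$ can be improved.
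\item If $\psi$ is scalar and totally antisymmetric, then $\mathcal A=0$. In that case the theorem gives an upper bound, and we do not determine the finer rate.
\end{enumerate}
\end{rmk}

The theorem rests on a regularity result of independent interest. Write $\mu(0,T)\ge\mu(1,T)\ge\dots$ for the singular values of a compact operator $T$, and $\|T\|_{\cL_p}=(\sum_n\mu(n,T)^p)^{1/p}$. For a kernel $f$ we abbreviate $\|\Op(f)\|_{\cL_p}$ to $\|f\|_{\cL_p}$. Fix a real, radial, smooth function $\chi$, supported in the open unit ball of $\R^3$ and equal to $1$ near the origin. For $0<\delta\le1$, put
\begin{equation}\label{eq:J}
c(z)=\tfrac14|z|\,\chi(z/\delta),\qquad
J(\bx,\by)=J_\delta(\bx,\by)=\exp\sum_{i=1}^K\sum_{j=1}^Mc(x_i-y_j).
\end{equation}
The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on $H$, $E$, $a$, $b$, $\delta$ and the exponents in use, but never on the position of a cube. All cubes have sides parallel to the axes. The next theorem is proved in Section~\ref{sec:regularity}.

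\begin{thm}\label{thm:regularity}
Let $p_*=6K/(8K+1)$, so that $p_*<3/4$. For every unit cube $Q\subset\R^{3N}$, with concentric triple $3Q$,
\[
\|1_Q\,\psi/J\|_{\cL_{p_*}}\lesssim\|\psi\|_{L_2(3Q)}.
\]
\end{thm}

The division by a factor such as $J$ is standard in the regularity theory of Coulombic wavefunctions \cite{HHS,FHHS}. The new point is that the quotient lies in a Schatten class with exponent below $3/4$, whatever the number of particles.

\section{Wavelets and Kernels with Moving Singularities}

We use the following properties of singular values, for which see \cite[Chapter~11]{BS87}. If $0<p\le1$, then
\begin{equation}\label{eq:triangle}
\Big\|\sum_jT_j\Big\|_{\cL_p}^p\le\sum_j\|T_j\|_{\cL_p}^p .
\end{equation}
If $0<q\le p$, then by H\"older's inequality
\begin{equation}\label{eq:rank}
\|T\|_{\cL_q}\le(\rank T)^{1/q-1/p}\,\|T\|_{\cL_p}.
\end{equation}
The counting function $\cN(s,T)=\#\{n:\mu(n,T)>s\}$ satisfies
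\begin{equation}\label{eq:count}
\cN(s+t,S+T)\le\cN(s,S)+\cN(t,T),\qquad \cN(s,T)\le s^{-p}\|T\|_{\cL_p}^p .
\end{equation}
If $T\in\cL_p$ and the orthogonal projections $P_j,P_j'$ tend strongly to the identity, then $P_jTP_j'\to T$ in $\cL_p$, since the finite rank operators are dense.

Write $u\otimes v$ for the kernel $u(\bx)v(\by)$, a column times a row in the matrix-valued case. Suppose that $p\le1$ and that $S$ is a continuous linear map on the space of $L_2$ kernels. By the Schmidt decomposition and \eqref{eq:triangle}, an estimate $\|Sf\|_{\cL_p}\le C\|f\|_{\cL_p}$ holds for all $f$ once it holds for all $f=u\otimes v$. We call this the \emph{rank one test}. It will be used together with the following lemma.

\begin{lem}\label{lem:block}
If $0<p\le1$, then
\[
\Big\|\sum_{j=1}^nu_j\otimes v_j\Big\|_{\cL_p}\le n^{1/p-1}\Big(\sum_{j=1}^n\|u_j\|_2^2\Big)^{1/2}\Big(\sum_{j=1}^n\|v_j\|_2^2\Big)^{1/2}.
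\]
\end{lem}

\begin{proof}
For $p=1$, use the triangle and Cauchy--Schwarz inequalities. The general case follows from \eqref{eq:rank}.
\end{proof}

Tensor products of Daubechies' wavelets \cite{Dau} provide a real orthogonal basis $\{w_\gamma:\gamma\in\Lambda_l,\ l\ge0\}$ of $L_2(\R^3)$, with the scaling functions included in $\Lambda_0$, which has the following properties.
\begin{enumerate}
\item If $\gamma\in\Lambda_l$, then $\|w_\gamma\|_2=2^{-3l/2}$ and $\|w_\gamma\|_\infty\lesssim1$.
\item If $\gamma\in\Lambda_l$, then $w_\gamma$ is supported in a ball $B_\gamma$ of radius $C_02^{-l}$ with centre $o_\gamma\in2^{-l}\Z^3$. At each level, a point is the centre of at most eight of these balls.
\item If $\gamma\in\Lambda_l$ and $l\ge1$, then $w_\gamma$ annihilates the polynomials of degree at most two.
\end{enumerate}
For a cube $U\subset\R^3$ of side at most $2\pi$, let $\Lambda_l(U)$ consist of those $\gamma\in\Lambda_l$ for which $B_\gamma$ meets $U$. Then
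\begin{equation}\label{eq:overlap}
\#\Lambda_l(U)\lesssim2^{3l},\qquad \sum_{\gamma\in\Lambda_l}|w_\gamma(x)|^2\lesssim1 .
\end{equation}

\begin{defn}
For $x\in\R^3$ and $\by\in\R^{3M}$, put $d(x,\by)=\min\{1,|x-y_1|,\dots,|x-y_M|\}$. For $\beta\in\{0,1\}$, the class $\mathcal G^\beta$ consists of the bounded measurable functions $g(x,\by)$ such that, for each $\by$, the function $g(\cdot,\by)$ is of class $C^3$ away from $y_1,\dots,y_M$, and
\[
|\partial_x^\alpha g(x,\by)|\le C\,d(x,\by)^{\beta-|\alpha|},\qquad 1\le|\alpha|\le3,
\]
with $C$ independent of $x$ and $\by$. If $\beta=1$ we also require continuity in $x$, so that $g$ is uniformly Lipschitz in $x$.
\end{defn}

By the Leibniz rule, $\mathcal G^0$ is an algebra. For $g\in\mathcal G^\beta$ and $\gamma\in\Lambda_l$, define
\[
g_\gamma(\by)=2^{3l}\int_{\R^3}g(x,\by)w_\gamma(x)\,dx,\qquad
g^{[l]}(x,\by)=\sum_{\gamma\in\Lambda_l}w_\gamma(x)g_\gamma(\by).
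\]
On $U$, the series $\sum_lg^{[l]}(\cdot,\by)$ coincides with the orthogonal expansion of the restriction of $g(\cdot,\by)$ to a fixed bounded neighbourhood of $U$. It therefore converges to $g(\cdot,\by)$ in $L_2(U)$, and its partial sums are bounded in $L_2(U)$ uniformly in $\by$.

Although the singularities move with $\by$, only boundedly many wavelets at each level feel them strongly.

\begin{lem}\label{lem:coefficients}
If $g\in\mathcal G^\beta$, then, uniformly in $\by$, $l$ and $U$,
\[
\sum_{\gamma\in\Lambda_l(U)}|g_\gamma(\by)|^2\lesssim2^{-2\beta l}.
\]
\end{lem}

\begin{proof}
Put $d_\gamma=d(o_\gamma,\by)$. We claim that
\[
|g_\gamma(\by)|\lesssim2^{-\beta l}(1+2^ld_\gamma)^{\beta-3}.
\]
For $l=0$ this holds because $g$ is bounded and $d_\gamma\le1$. Let $l\ge1$. We always have $|g_\gamma(\by)|\lesssim2^{-\beta l}$. For $\beta=0$ this is again boundedness, and for $\beta=1$ it follows from the Lipschitz property and $\int w_\gamma=0$. This proves the claim if $d_\gamma\le2C_02^{-l}$. Otherwise $d(\cdot,\by)\ge d_\gamma/2$ on $B_\gamma$. Subtracting the Taylor polynomial of degree two at $o_\gamma$, we obtain $|g_\gamma(\by)|\lesssim2^{-3l}d_\gamma^{\beta-3}$, and the claim follows.

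Since $2\beta-6\le-4$, we deduce that
\[
2^{2\beta l}|g_\gamma(\by)|^2\lesssim2^{-4l}+\sum_{j=1}^M\big(1+2^l|o_\gamma-y_j|\big)^{-4}.
\]
The sum of the right hand side over $\Lambda_l(U)$ is bounded, by \eqref{eq:overlap} and the convergence of $\sum_{n\in\Z^3}(1+|n|)^{-4}$.
\end{proof}

\section{Schur Multipliers with Coulomb Singularities}

We need two multiplier estimates, one for the coefficients of the equation and one for the factor $J$. Both adapt the argument of \cite[Section~5]{MSS}.

\begin{defn}
A function on $\R^{3N}$ is \emph{admissible} if it is a finite sum of products $m'(\bx)m''(\by)g$, where $m'$ and $m''$ are bounded and measurable, and $g$ has the form $g_0(x_i,\by)$ or $g_0(y_j,\bx)$ with $g_0\in\mathcal G^0$. In the second case $\mathcal G^0$ is defined with $K$ in place of $M$.
\end{defn}

Let $\T=\T'\times\T''\subset\R^{3K}\times\R^{3M}$ be a cube of side $2\pi$. For $k\ge0$, let $\Pi_k$ be the orthogonal projection in $L_2(\T)$ onto the span of the exponentials $e^{in\cdot X}$ with $n\in\Z^{3N}$ and $|n|_\infty\le2^k$. Define $P_k'$ on $L_2(\T')$ and $P_k''$ on $L_2(\T'')$ in the same way, so that $\Pi_k(u\otimes v)=P_k'u\otimes P_k''v$. Put
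\[
\theta(p)=3\max\{1/p-1,\,0\},
\]
and note that $\theta(p)<1$ exactly when $p>3/4$.

\begin{prop}\label{prop:coefficient}
Let $g$ be admissible, and let $3/4\le p\le2$. For all scalar $f\in L_2(\T)$ and all $k\ge0$,
\[
\|\Pi_k(gf)\|_{\cL_p}\lesssim(k+1)^2\,2^{\theta(p)k}\,\|f\|_{\cL_p}.
\]
The constant depends on $g$ only through the number of terms and the bounds in the definition of admissibility.
\end{prop}

\begin{proof}
Multiplying $f$ by $m'(\bx)m''(\by)$ composes $\Op(f)$ with bounded operators, and exchanging $\bx$ with $\by$ transposes it. We may therefore assume that $g=g(x_1,\by)\in\mathcal G^0$. The case $p=2$ holds because $g$ is bounded. By complex interpolation between $\cL_1$ and $\cL_2$, it remains to treat $p\le1$.

By the rank one test, take $f=u\otimes v$ with $\|u\|_2=\|v\|_2=1$. As $\Pi_k$ has finite rank, the map $f\mapsto\Pi_k(gf)$ is continuous from $L_2$ to $\cL_p$, so we may also assume that $u$ and $v$ are bounded. Let $U$ be the factor of $\T$ which corresponds to $x_1$. Then $\sum_lg^{[l]}f$ converges to $gf$ in $L_2(\T)$, and
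\[
\Pi_k(g^{[l]}f)=\sum_{\gamma\in\Lambda_l(U)}P_k'(w_\gamma u)\otimes P_k''(g_\gamma v),
\]
where $w_\gamma$ is a function of $x_1$. By \eqref{eq:overlap} and Lemma~\ref{lem:coefficients},
\[
\sum_{\gamma\in\Lambda_l(U)}\|w_\gamma u\|_2^2\lesssim1,\qquad \sum_{\gamma\in\Lambda_l(U)}\|g_\gamma v\|_2^2\lesssim1 .
\]
The operator $P_k'$ is a tensor product of $K$ projections, one for each particle. The first of these, composed with multiplication by $1_{B_\gamma\cap U}$, has squared Hilbert--Schmidt norm $(2\pi)^{-3}(2^{k+1}+1)^3|B_\gamma\cap U|$. Hence
\[
\|P_k'(w_\gamma u)\|_2\lesssim\min\{1,2^{-3(l-k)/2}\}\,\|w_\gamma u\|_2 .
\]
Lemma~\ref{lem:block} and \eqref{eq:triangle} now give
\[
\|\Pi_k(gf)\|_{\cL_p}^p\lesssim\sum_{l\le k}2^{3(1-p)l}+\sum_{l>k}2^{3(1-p)l}\,2^{-3p(l-k)/2}\lesssim(k+1)\,2^{3(1-p)k},
\]
because $3(1-p)<3p/2$. Taking $p$th roots finishes the proof.
\end{proof}

For $0<p\le1$, let $\mathcal X_p$ be the space of kernels for which
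\[
\|f\|_{\mathcal X_p}=\Big(\sum_Q\|1_Qf\|_{\cL_p}^p\Big)^{1/p}<\infty,
\]
the sum being over the cubes $Q=n+[0,1)^{3N}$, $n\in\Z^{3N}$. Put
\[
\omega_K(s)=\frac{s^{-3/4}\,(\log s^{-3/4})^{K-1}}{(K-1)!},\qquad0<s<1.
\]

\begin{prop}\label{prop:jastrow}
Let $0<p<3/4$. If $\|f\|_{\mathcal X_p}\le1$, then
\[
\cN(s,\Op(Jf))\lesssim\omega_K(s),\qquad0<s\le1/2 .
\]
\end{prop}

\begin{proof}
We have
\[
J(\bx,\by)=\prod_{i=1}^KG(x_i,\by),\qquad G(x,\by)=\exp\sum_{j=1}^Mc(x-y_j).
\]
Since $c$ is bounded and $|\partial^\alpha c(z)|\lesssim|z|^{1-|\alpha|}$, the chain rule shows that $G\in\mathcal G^1$. For $\bl=(l_1,\dots,l_K)$, put $|\bl|=l_1+\dots+l_K$ and $J_\bl=\prod_iG^{[l_i]}(x_i,\by)$. By \eqref{eq:overlap} and Lemma~\ref{lem:coefficients}, $\|G^{[l]}\|_\infty\lesssim2^{-l}$. Therefore $J=\sum_\bl J_\bl$ in $L_\infty$.

Let $u\otimes v$ be supported in a unit cube, whose factors corresponding to $x_1,\dots,x_K$ are $U_1,\dots,U_K$. Then
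\[
J_\bl\cdot(u\otimes v)=\sum_{\gamma_1,\dots,\gamma_K}\Big(u\prod_{i=1}^Kw_{\gamma_i}(x_i)\Big)\otimes\Big(v\prod_{i=1}^KG_{\gamma_i}\Big),
\qquad\gamma_i\in\Lambda_{l_i}(U_i).
\]
This sum has $O(2^{3|\bl|})$ terms. By \eqref{eq:overlap}, the squared norms of the left factors add up to $O(\|u\|_2^2)$. By Lemma~\ref{lem:coefficients}, those of the right factors add up to
\[
\int|v(\by)|^2\prod_{i=1}^K\sum_{\gamma\in\Lambda_{l_i}(U_i)}|G_\gamma(\by)|^2\,d\by\lesssim2^{-2|\bl|}\|v\|_2^2 .
\]
So for $0<q\le1$, Lemma~\ref{lem:block} bounds the $\cL_q$ quasinorm by a constant times $2^{(3/q-4)|\bl|}\|u\|_2\|v\|_2$. Apply the rank one test on each cube $Q$, and sum over $Q$ by \eqref{eq:triangle}. As $\|f\|_{\mathcal X_1}\le\|f\|_{\mathcal X_p}\le1$, we obtain
\[
\|J_\bl f\|_{\cL_p}^p\lesssim2^{(3-4p)|\bl|},\qquad\|J_\bl f\|_{\cL_1}\lesssim2^{-|\bl|}.
\]

Choose the integer $m\ge1$ with $2^{-4m}\le s/2<2^{-4(m-1)}$, and split $Jf=\sum_\bl J_\bl f$ according as $|\bl|\le m$ or $|\bl|>m$. There are at most $(j+1)^{K-1}$ indices with $|\bl|=j$. By \eqref{eq:count}, and because $3-4p>0$,
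\begin{align*}
\cN(s,\Op(Jf))&\lesssim2^{4mp}\sum_{j\le m}(j+1)^{K-1}2^{(3-4p)j}+2^{4m}\sum_{j>m}(j+1)^{K-1}2^{-j}\\
&\lesssim m^{K-1}2^{3m}\lesssim\omega_K(s).\qedhere
\end{align*}
\end{proof}

\section{Schatten Class Regularity of Eigenfunctions}\label{sec:regularity}

In this section we prove Theorem~\ref{thm:regularity}. We may argue entry by entry, so let $\psi$ be scalar. With $c$ as in \eqref{eq:J}, put
\[
F(X)=\sum_{i<j}c(X_i-X_j)-2\sum_{i,m}Z_m\,c(X_i-O_m),\qquad\phi=e^{-F}\psi .
\]
The function $F$ is bounded and Lipschitz, and it has the form
\begin{equation}\label{eq:split}
F=F'(\bx)+F''(\by)+\log J,
\end{equation}
where $F'$ and $F''$ are bounded and Lipschitz. The second derivatives of $F$ are locally square-integrable and $\psi$ is bounded. Hence $\phi$ belongs locally to $W_2^2$, and the product rule gives
\begin{equation}\label{eq:phi}
\Delta\phi=-2\nabla F\cdot\nabla\phi+\big(V-\Delta F-|\nabla F|^2-E\big)\phi .
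\end{equation}

\begin{lem}\label{lem:admissible}
All the coefficients in \eqref{eq:phi} are admissible.
\end{lem}

\begin{proof}
Near the origin, $\Delta c(z)=(2|z|)^{-1}$. Thus $\vartheta(z)=|z|^{-1}-2\Delta c(z)$ vanishes there, and it is smooth and bounded together with all its derivatives. We have
\[
V-\Delta F=\sum_{i<j}\vartheta(X_i-X_j)-\sum_{i,m}Z_m\vartheta(X_i-O_m).
\]
Each term is a bounded function of $\bx$, a bounded function of $\by$, or a function $\vartheta(x_i-y_j)$, and so is admissible.

Next, $\nabla_{x_i}F=\nabla_{x_i}F'(\bx)+\sum_j(\nabla c)(x_i-y_j)$. The first term is a bounded function of $\bx$. The components of the second, as functions of $(x_i,\by)$, lie in the algebra $\mathcal G^0$. Hence the components of $\nabla_{x_i}F$ are admissible, and so is $|\nabla_{x_i}F|^2$. The same argument applies to $\nabla_{y_j}F$.
\end{proof}

Fix a unit cube $Q$, and let $Q_r$ be the concentric cube of side $r$. Define
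\[
\mathcal E_p(r)=\sum_{|\alpha|\le1}\|1_{Q_r}\partial^\alpha\phi\|_{\cL_p}.
\]
The following lemma exchanges the smoothing effect of $\Delta^{-1}$ for a smaller Schatten exponent.

\begin{lem}\label{lem:step}
Let $3/4<p\le2$, $0<q\le p$ and $1\le r'<r\le2$. If $|\alpha|\le1$ and
\begin{equation}\label{eq:condition}
3K\Big(\frac1q-\frac1p\Big)+\theta(p)<2-|\alpha|,
\end{equation}
then $\|1_{Q_{r'}}\partial^\alpha\phi\|_{\cL_q}\lesssim_{r,r'}\mathcal E_p(r)$.
\end{lem}

\begin{proof}
Choose a smooth function $\zeta=\zeta'(\bx)\zeta''(\by)$, compactly supported in the interior of $Q_r$ and equal to $1$ on $Q_{r'}$. Regard $\zeta\phi$ as a periodic function with period cell $\T=Q_{2\pi}$, and put $h=\Delta(\zeta\phi)$. By \eqref{eq:phi} and Lemma~\ref{lem:admissible}, $h$ is a linear combination of $1_{Q_r}\phi$ and the components of $1_{Q_r}\nabla\phi$, with admissible coefficients. For $k\ge1$, put $\Sigma_k=\Pi_k-\Pi_{k-1}$. Proposition~\ref{prop:coefficient} gives
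\[
\|\Sigma_kh\|_{\cL_p}\lesssim(k+1)^2\,2^{\theta(p)k}\,\mathcal E_p(r).
\]

Let $\Phi(\xi)=\sum_{\ell\in\Z^{3N}}\Phi_\ell\,e^{i\ell\cdot\xi}$ be a smooth periodic function which agrees with $-(i\xi)^\alpha|\xi|^{-2}$ on the set $1/2\le|\xi|_\infty\le1$. Comparing Fourier coefficients, we find that
\[
\Sigma_k\partial^\alpha(\zeta\phi)=2^{(|\alpha|-2)k}\sum_\ell\Phi_\ell\,(\Sigma_kh)(\,\cdot+2^{-k}\ell).
\]
A translation of a kernel on the torus composes the operator with two unitaries, and the coefficients $\Phi_\ell$ decrease rapidly. Hence
\[
\|\Sigma_k\partial^\alpha(\zeta\phi)\|_{\cL_p}\lesssim2^{(|\alpha|-2)k}\,\|\Sigma_kh\|_{\cL_p}.
\]
The range of the operator on the left lies in that of $P_k'$, which has dimension $O(2^{3Kk})$. By \eqref{eq:rank},
\[
\|\Sigma_k\partial^\alpha(\zeta\phi)\|_{\cL_q}\lesssim(k+1)^2\,2^{(3K(1/q-1/p)+\theta(p)+|\alpha|-2)k}\,\mathcal E_p(r).
\]
By \eqref{eq:condition}, the right hand side decreases exponentially in $k$. The remaining term $\Pi_0\partial^\alpha(\zeta\phi)$ has bounded rank, and its $L_2$ norm is at most a constant times $\mathcal E_2(r)\le\mathcal E_p(r)$. Summing over $k$ gives $\|\partial^\alpha(\zeta\phi)\|_{\cL_q}\lesssim\mathcal E_p(r)$. Finally, multiplication by $1_{Q_{r'}}$ composes the operator with two orthogonal projections.
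\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
The coefficients in \eqref{eq:phi} are bounded, so Caccioppoli's inequality gives $\mathcal E_2(2)\lesssim\|\phi\|_{L_2(3Q)}\lesssim\|\psi\|_{L_2(3Q)}$. Define
\[
p_0=2,\qquad\frac1{p_{j+1}}=\frac1{p_j}+\frac{1-\theta(p_j)}{6K}.
\]
While $1/p_j\le1$, this quantity increases by $1/(6K)$ at each step and does not pass $7/6$. Once $1/p_j>1$, its distance from $4/3$ is multiplied at each step by $1-1/(2K)$. Thus $p_j>3/4$ for all $j$, and $p_j\to3/4$.

The pair $(p,q)=(p_j,p_{j+1})$ satisfies \eqref{eq:condition} for all $|\alpha|\le1$. Applying Lemma~\ref{lem:step} on $j$ shrinking cubes, we obtain, for each $j$,
\[
\mathcal E_{p_j}(3/2)\lesssim_j\|\psi\|_{L_2(3Q)}.
\]
Since $1/p_*=4/3+1/(6K)$, we have
\[
\lim_{j\to\infty}\Big(3K\Big(\frac1{p_*}-\frac1{p_j}\Big)+\theta(p_j)\Big)=\frac32<2 .
\]
For a sufficiently large $j$, Lemma~\ref{lem:step} therefore applies once more, with $\alpha=0$, $p=p_j$ and $q=p_*$. It gives $\|1_Q\phi\|_{\cL_{p_*}}\lesssim\|\psi\|_{L_2(3Q)}$. By \eqref{eq:split}, $\psi/J=e^{F'(\bx)}\phi\,e^{F''(\by)}$, and the two outer factors are bounded.
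\end{proof}

Theorem~\ref{thm:regularity} and the exponential decay in \eqref{eq:psi} have the following consequence.

\begin{crl}\label{crl:X}
For every $0<\delta\le1$, the kernel $\psi/J_\delta$ belongs to $\mathcal X_{p_*}$.
\end{crl}

Together with Proposition~\ref{prop:jastrow}, this already gives an upper bound for $\lambda_n$ of the order stated in Theorem~\ref{thm:main}.

\section{Asymptotics of the Singular Values}\label{sec:asymptotics}

As in \cite{BS70,Sob2}, we obtain asymptotics from an upper bound by approximation with model operators. For a compact operator $T$, let $\overline D_K(T)$ and $\underline D_K(T)$ be the upper and lower limits of $\cN(s,T)/\omega_K(s)$ as $s\to0$. We write $D_K(T)$ for their common value when they agree, and we apply the same notation to kernels.

Since $\omega_K(ts)/\omega_K(s)\to t^{-3/4}$ for each $t>0$, these functionals are homogeneous of degree $3/4$. Proposition~\ref{prop:jastrow} therefore yields
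\begin{equation}\label{eq:continuity}
\overline D_K(Jf)\lesssim\|f\|_{\mathcal X_{p_*}}^{3/4}.
\end{equation}
For $0<\varepsilon<1$, the first inequality in \eqref{eq:count} gives
\[
\overline D_K(S+T)\le(1-\varepsilon)^{-3/4}\,\overline D_K(S)+\varepsilon^{-3/4}\,\overline D_K(T),
\]
and the same inequality with $\underline D_K$ applied to $S+T$ and to $S$. Call $T$ \emph{negligible} if $D_K(T)=0$. The negligible operators form a vector space, and adding one changes neither $\overline D_K$ nor $\underline D_K$. Letting first $j\to\infty$ and then $\varepsilon\to0$ in these inequalities, we also obtain the following.

\begin{lem}\label{lem:limit}
If $\overline D_K(T-T_j)\to0$, and the limits $D_K(T_j)$ exist and converge to $\alpha<\infty$, then $D_K(T)=\alpha$.
\end{lem}

The logarithm arises from tensor products. The next lemma is a special case of results of Karol', Nazarov and Nikitin \cite{KNN}. We include a proof, since we need to allow vanishing constants.

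\begin{lem}\label{lem:tensor}
If $D_1(T_i)=\alpha_i\in[0,\infty)$ for $1\le i\le K$, then $D_K(T_1\otimes\dots\otimes T_K)=\alpha_1\cdots\alpha_K$.
\end{lem}

\begin{proof}
We use induction on $K$. Let $K\ge2$, $S=T_1\otimes\dots\otimes T_{K-1}$, $\alpha=\alpha_1\cdots\alpha_{K-1}$ and $\Theta(t)=\cN(t^{-4/3},S)$. Then $\Theta$ is nondecreasing, it vanishes near zero, and
\[
\Theta(t)=(\alpha+o(1))\,\frac{t(\log t)^{K-2}}{(K-2)!},\qquad t\to\infty .
\]
The numbers $b_j=\mu(j-1,T_K)^{3/4}$ satisfy $jb_j\to\alpha_K$, and
\[
\cN(t^{-4/3},S\otimes T_K)=\sum_{j\ge1}\Theta(tb_j).
\]
Any fixed number of terms contributes $O(t(\log t)^{K-2})$. For $\beta>0$, comparison with an integral gives
\[
\sum_{j\ge1}\Theta(t\beta/j)=t\beta\int_0^{t\beta}\frac{\Theta(v)}{v^2}\,dv+O(\Theta(t\beta))=(\alpha\beta+o(1))\,\frac{t(\log t)^{K-1}}{(K-1)!}.
\]
Now compare $b_j$ with $\beta/j$, where $\beta$ tends to $\alpha_K$ from above and, if $\alpha_K>0$, from below.
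\end{proof}

Dyadic cubes will be half-open, of side at most $1$. For dyadic cubes $A,B\subset\R^3$ of equal side, let $T_{A,B}:L_2(B)\to L_2(A)$ be the operator with kernel $e^{c(x-y)}$. The following fact is contained in Birman and Solomyak's theory of weakly polar kernels \cite{BS70}, and it also follows quickly from \eqref{eq:continuity}.

\begin{lem}\label{lem:pair}
We have $D_1(T_{A,A})=\kappa|A|$, and $D_1(T_{A,B})=0$ if $A\ne B$.
\end{lem}

\begin{proof}
Let $A\ne B$, and let $A_0$ be a smaller cube concentric with $A$. The kernel is smooth near the closure of $A_0\times B$, so the singular values of $1_{A_0}T_{A,B}$ decrease faster than any power. By \eqref{eq:continuity} with $K=M=1$,
\[
\overline D_1(1_{A\setminus A_0}T_{A,B})\lesssim\big(|A\setminus A_0|\,|B|\big)^{3/8}.
\]
Letting $A_0$ increase to fill $A$, we obtain the second assertion from Lemma~\ref{lem:limit}.

Near the origin, $e^c$ is the sum of $|z|/4$, a smooth function, and $|z|^3$ times a smooth function. Since $\Delta^2|z|$ is $-8\pi$ times the Dirac measure, $\Delta^2(e^c-1)$ is the sum of $-2\pi$ times the Dirac measure and an integrable function. By the Riemann--Lebesgue lemma,
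\[
\int_{\R^3}(e^{c(z)}-1)\,e^{-iz\cdot\xi}\,dz=-(2\pi+o(1))\,|\xi|^{-4},\qquad|\xi|\to\infty .
\]
Let $T$ be the operator of convolution on $\R^3/4\Z^3$ with the periodic function equal to $e^c$ on $[-2,2)^3$. Apart from the eigenvalue on the constants, its eigenvalues are the values of the last integral at the nonzero points of $\frac\pi2\Z^3$. Counting the lattice points in the ball of radius $(2\pi/s)^{1/4}$, we get
\[
D_1(T)=\frac{4^3}{(2\pi)^3}\cdot\frac{4\pi}3\,(2\pi)^{3/4}=4^3\kappa .
\]
Divide the torus into $4^3/|A|$ translates of $A$. Each off-diagonal block of $T$ is unitarily equivalent to some $T_{A,B}$ with $B\ne A$, and so is negligible. Each diagonal block is unitarily equivalent to $T_{A,A}$. The first assertion follows.
\end{proof}

We now describe the models. Let $\nu\ge1$ be an integer, and let $\eta=2^{-\nu}$. Let $\Omega_\nu'\subset\R^{3K}$ be the union of all products of $K$ dyadic cubes of side $\eta$ in $[-\nu,\nu)^3$ whose closures are pairwise disjoint. Define $\Omega_\nu''\subset\R^{3M}$ in the same way. These sets are invariant under permutations of the particles. They increase with $\nu$, and they exhaust the configurations of distinct points. Within either set, any two particles are at distance at least $\eta$.

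A \emph{box} of side $h$ is a product of dyadic cubes of side $h$ in $\R^3$, which we call its components. For a bounded kernel $f$ of bounded support which is defined at every point, we define $\varrho_f$ by \eqref{eq:rho}, and put
\[
\mathcal I(f)=\frac{\kappa^K}{K!}\int_{\R^{3K}}\Tr\big(\varrho_f(\bz)^{3/8}\big)\,d\bz .
\]
We use the same notation for $f=\psi$. A permutation of the $z_i$ conjugates $\varrho_f(\bz)$ by a permutation matrix, so the integrand is a symmetric function.

\begin{prop}\label{prop:model}
Let $\delta=\eta/4$, and let $h\le\eta/4$ be a power of two. Suppose that $f$ vanishes outside $\Omega_\nu'\times\Omega_\nu''$ and is constant on every box of side $h$ in $\R^{3N}$. Then $D_K(J_\delta f)=\mathcal I(f)$.
\end{prop}

\begin{proof}
The operator $\Op(Jf)$ is the finite sum of the blocks
\[
f_{R,R'}\otimes\Op(1_{R\times R'}J),
\]
where $R\subset\Omega_\nu'$ and $R'\subset\Omega_\nu''$ are boxes of side $h$, and the matrix $f_{R,R'}$ is the value of $f$ on $R\times R'$. For a given block, call $i$ and $j$ \emph{partners} if $\dist(R_i,R_j')<\delta$. Since $2\delta+\sqrt3\,h<\eta$, every $i$ and every $j$ has at most one partner. If $i$ and $j$ are not partners, then $c(x_i-y_j)=0$ on $R\times R'$. Up to the order of the variables, $\Op(1_{R\times R'}J)$ is therefore the tensor product of the operators $T_{R_i,R_j'}$, taken over partners, and of rank one operators in the other variables.

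By Lemmas~\ref{lem:tensor} and \ref{lem:pair}, the block is negligible unless every component of $R$ is also a component of $R'$. We discard the negligible blocks. In each of the others we replace every factor $T_{A,A}$ by $T_A^\circ=T_{A,A}(I-E_A)$, where $E_A$ is the orthogonal projection onto the constants in $L_2(A)$. As $E_A$ has rank one, Lemma~\ref{lem:tensor} shows that this change is negligible too. Moreover $D_1(T_A^\circ)=\kappa h^3$.

Fix a linear order on the dyadic cubes of side $h$ in $\R^3$. For an increasing $K$-tuple $\bA=(A_1,\dots,A_K)$, let $S_\bA$ be the sum of the modified blocks for which the components of $R$ are $A_1,\dots,A_K$ in some order. We extend the notation of \eqref{eq:rho} to tuples of cubes, which we identify with their products. Then these blocks have
\[
R=\bA_\tau,\qquad R'=[\bA,\bB]_\sigma,
\]
where $\bB$ is an $(M-K)$-tuple of cubes. The components of $R$ are distinct, and so are those of $R'$. Hence $\tau$, $\sigma$ and $\bB$ are determined by $\bA$, $R$ and $R'$. Define isometries from $L_2(\bA)$ into $L_2(R)$ and $L_2(R')$ by
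\[
(W_\tau v)(\bz_\tau)=v(\bz),\qquad(W_{\sigma,\bB}\,v)([\bz,\bt]_\sigma)=|\bB|^{-1/2}\,v(\bz),
\]
with $|\bB|=1$ if $M=K$. The modified block is
\[
|\bB|^{1/2}f_{R,R'}\otimes W_\tau\,\big(T_{A_1}^\circ\otimes\dots\otimes T_{A_K}^\circ\big)\,W_{\sigma,\bB}^* .
\]
The ranges of the $W_\tau$ are mutually orthogonal, as are those of the $W_{\sigma,\bB}$. So $S_\bA$ has the same nonzero singular values as
\[
\mathcal M_\bA\otimes T_{A_1}^\circ\otimes\dots\otimes T_{A_K}^\circ,
\]
where $\mathcal M_\bA$ is the finite block matrix whose entry in row $\tau$ and column $(\sigma,\bB)$ is $|\bB|^{1/2}f_{R,R'}$. By \eqref{eq:rho}, $\mathcal M_\bA\mathcal M_\bA^*=\varrho_f(\bz)$ for every $\bz\in\bA$. Lemma~\ref{lem:tensor} and homogeneity give
\begin{equation}\label{eq:SA}
D_K(S_\bA)=\kappa^Kh^{3K}\Tr\big((\mathcal M_\bA\mathcal M_\bA^*)^{3/8}\big)=\kappa^K\int_\bA\Tr\big(\varrho_f(\bz)^{3/8}\big)\,d\bz .
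\end{equation}

Let $\bA\ne\tilde\bA$ be two increasing tuples. The ranges of $S_\bA$ and $S_{\tilde\bA}$ are orthogonal, because they consist of functions supported in different boxes. We claim that the ranges of their adjoints are orthogonal as well. It suffices to consider a block of $S_\bA$ and a block of $S_{\tilde\bA}$ with the same box $R'$. Some cube of $\bA$ does not occur in $\tilde\bA$, and it is a component $R_j'$ of $R'$. The functions in the range of the adjoint of the first block have mean zero in $y_j$, because of the factor $I-E_{R_j'}$. Those in the range of the adjoint of the second block are constant in $y_j\in R_j'$. This proves the claim.

It follows that $\cN(s,\sum_\bA S_\bA)=\sum_\bA\cN(s,S_\bA)$. Now sum \eqref{eq:SA} over $\bA$. The integrand is symmetric and vanishes outside $\Omega_\nu'$, and each box in $\Omega_\nu'$ is one of the $K!$ rearrangements of an increasing tuple. The sum is therefore $\mathcal I(f)$.
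\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\psi_\nu=1_{\Omega_\nu'\times\Omega_\nu''}\,\psi$. We first fix $\nu$ and take $\delta=\eta/4$. By Corollary~\ref{crl:X}, $f=\psi_\nu/J_\delta$ belongs to $\mathcal X_{p_*}$. Let $f_h$ be obtained by averaging $f$ over the boxes of side $h\le\eta/4$. Then $\Op(f_h)$ is the composition of $\Op(f)$, on both sides, with orthogonal projections which tend strongly to the identity as $h\to0$. These projections respect the unit cubes, and only finitely many unit cubes are involved. Hence $f_h\to f$ in $\mathcal X_{p_*}$, and \eqref{eq:continuity} gives
\[
\overline D_K(\psi_\nu-J_\delta f_h)\to0 .
\]
By Proposition~\ref{prop:model}, $D_K(J_\delta f_h)=\mathcal I(f_h)$. Since $\psi/J_\delta$ is uniformly continuous on bounded sets, $f_h\to f$ uniformly on all of $\R^{3N}$, with supports in a fixed bounded set. Thus $\mathcal I(f_h)\to\mathcal I(f)$.

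At a point $(\bz_\tau,[\bz,\bt]_\sigma)$ of $\Omega_\nu'\times\Omega_\nu''$, each difference $x_i-y_j$ is either zero or of length at least $\eta$. So $J_\delta=1$ at such points, and $\mathcal I(f)=\mathcal I(\psi_\nu)$. Lemma~\ref{lem:limit} now shows that
\[
D_K(\psi_\nu)=\mathcal I(\psi_\nu).
\]

Next let $\nu\to\infty$, and use Corollary~\ref{crl:X} with $\delta=1$. For each unit cube $Q$, we have $1_Q(\psi-\psi_\nu)/J_1\to0$ in $\cL_{p_*}$, again by strong convergence of projections. By dominated convergence in the sum over $Q$, it follows that $(\psi-\psi_\nu)/J_1\to0$ in $\mathcal X_{p_*}$. Hence $\overline D_K(\psi-\psi_\nu)\to0$, by \eqref{eq:continuity}. The exponential bound in \eqref{eq:psi} and dominated convergence give $\mathcal I(\psi_\nu)\to\mathcal I(\psi)<\infty$. A second application of Lemma~\ref{lem:limit} yields
\[
D_K(\psi)=\mathcal I(\psi)=(K-1)!\,\mathcal A .
\]

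Since the $\lambda_n$ are the squares of the singular values of $\Op(\psi)$, this says that
\[
\#\{j:\lambda_j^{3/8}>1/t\}=(\mathcal A+o(1))\,t(\log t)^{K-1},\qquad t\to\infty .
\]
For $\alpha>0$ and $1/t=\alpha(\log n)^{K-1}/n$, the right hand side is $(\mathcal A/\alpha+o(1))\,n$. For large $n$ we therefore have $\lambda_n^{3/8}\le1/t$ if $\alpha>\mathcal A$, and $\lambda_n^{3/8}>1/t$ if $\alpha<\mathcal A$. Hence $n(\log n)^{1-K}\lambda_n^{3/8}\to\mathcal A$, as required.
\end{proof}

The best mean square approximation of $\psi$ by $n$ products has squared error $\sum_{j>n}\lambda_j$. Summing the asymptotic formula, we obtain the following.

\begin{crl}
As $n\to\infty$,
\[
\inf_{u_j,v_j}\Big\|\psi-\sum_{j=1}^nu_j\otimes v_j\Big\|_{L_2}^2=\Big(\frac35\,\mathcal A^{8/3}+o(1)\Big)\,n^{-5/3}(\log n)^{8(K-1)/3}.
\]
Moreover, $\Tr(\Gamma^\alpha)<\infty$ for every $\alpha>3/8$. If $\mathcal A>0$, then $\Tr(\Gamma^{3/8})=\infty$.
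\end{crl}

\begin{rmk}\label{rmk:positive}
We end with two families of examples in which $\mathcal A>0$.

If $\sum_mZ_m>N-1$, then the bottom of the spectrum of $H$ is a discrete eigenvalue \cite{Zh}, and its eigenfunction is everywhere positive \cite{Sim}. For this function $\mathcal A>0$, for every $N$ and every $K\le N/2$.

For electrons with spin, take $N=10$, $K\le5$, and one nucleus of charge $Z$. After a dilation, $Z^{-2}H$ becomes $H_0+Z^{-1}V_{\mathrm{ee}}$, where $H_0$ is a sum of ten hydrogen Hamiltonians and $V_{\mathrm{ee}}$ is the repulsion. On antisymmetric functions of space and spin, the lowest eigenvalue of $H_0$ is simple and isolated. Its eigenfunction is the Slater determinant in which the five orbitals of the first two shells are doubly occupied. Since $V_{\mathrm{ee}}$ is relatively bounded, the dilated ground states converge in $L_2$ to this determinant as $Z\to\infty$. The convergence is locally uniform. Indeed, the analogue of \eqref{eq:phi} has coefficients bounded uniformly in $Z$, so interior elliptic estimates give equicontinuity.

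Consider the spin component in which $x_1,\dots,x_K$ have spin up, $y_1,\dots,y_K$ have spin down, and the other spins are divided equally. This component of the limit is a product of two $5\times5$ determinants. Place the five electrons of spin down at the positions of the five of spin up, with $y_i=x_i$ for $i\le K$. The product is then a nonzero multiple of the square of one determinant, and so it does not vanish identically. Hence $\mathcal A>0$ for the ground state when $Z$ is large.
\end{rmk}

\end{document}
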